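# Testing a Causal Diagram and Bounding a Causal Effect Are NEXP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of two basic problems of causal inference with hidden variables: deciding whether a distribution is compatible with a causal diagram, and computing sharp bounds on a causal effect. Both are NEXP-complete, even when all variables are binary and the distribution is strictly positive and written out as a full table. Approximation does not help. It is NEXP-hard to distinguish a compatible table from one at total variation distance 0.99 from every compatible table. It is also NEXP-hard to distinguish sharp bounds inside [0, 0.01] from sharp bounds containing [0.01, 0.99]. Unconditionally, every method of refuting causal diagrams therefore needs certificates of size doubly exponential in the number of variables. We also settle the case of graph-constrained satisfiability left open by Bläser, Dörfler, Liśkiewicz and van der Zander.

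## 1. Introduction

### 1.1 The problems

A *causal diagram* $G$ on $n$ observed variables has directed edges, which form no cycle, and bidirected edges. A *model* of $G$ consists of:

- finitely many independent exogenous variables, with arbitrary ranges;
- for each observed variable, a measurable mechanism that computes it from its parents and some exogenous variables.

Two observed variables may read the same exogenous variable only if they are joined by a bidirected edge. This is the usual reading of $G$ as the projection of a DAG with hidden variables, called the clique expansion in [28].

A distribution $P$ is *compatible* with $G$ if it is the observed law of a model of $G$. Let $\operatorname{dist}(P,G)$ be the total variation distance from $P$ to the set of compatible distributions. For compatible $P$ and observed variables $X,Y$, the *sharp bounds* $\mathrm{lo}$ and $\mathrm{hi}$ are the infimum and supremum of $\Pr[Y=1\mid do(X=1)]$ over the models of $G$ with law $P$.

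Throughout, the input consists of $G$ and the **full table** of $P$, with rational entries. For binary variables, the input thus has at least $2^n$ entries.

### 1.2 Previous results

These problems go back to Pearl [18] and Balke and Pearl [4]. They are decidable because hidden variables can be taken to be finite [23, 27]. General methods include polynomial programming [12, 27] and the inflation hierarchy, which eventually refutes every incompatible distribution [17].

To our knowledge, the best complexity lower bounds were NP-hardness results. For compatibility they come from Bell polytopes [20, 2], and for bounds from [26]. Boushehrian et al. [10] recently showed that closed-form sharp bounds for instrumental variables need exponentially many linear terms in the alphabet size. That result restricts formulas, but not general algorithms.

Bläser, Dörfler, Liśkiewicz and van der Zander [9] study a logical version. Their problem $\mathrm{Sat}^*_{\mathrm{DAG},\mathcal L_i}$ asks whether a Boolean combination of inequalities holds in some model of a given DAG without bidirected edges. The terms are single probabilities (base), sums (lin) or polynomials (poly), optionally with a summation operator $\Sigma$. The probabilities are observational ($i=1$), interventional ($i=2$) or counterfactual ($i=3$).

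They prove NEXP-completeness for base$\langle\Sigma\rangle$ and lin$\langle\Sigma\rangle$ when $i\ge2$, by summing over exponentially many interventions. They leave the case $i=1$ open and conjecture that lin$\langle\Sigma\rangle$ is then complete for $\exists\mathbb R^\Sigma$, a subclass of PSPACE [8].

### 1.3 New results

All hardness results are under polynomial-time many-one reductions. Fix a rational $\varepsilon\in(0,1/2)$.

**Theorem 1.** Causal compatibility is NEXP-complete. Even for binary variables and strictly positive tables, it is NEXP-hard to distinguish compatible pairs $(G,P)$ from pairs with $\operatorname{dist}(P,G)\ge1-\varepsilon$.

**Theorem 2.** Deciding whether $\mathrm{hi}$ is at least a given rational is NEXP-complete. It is NEXP-hard to distinguish $\mathrm{hi}\ge1-\varepsilon$ from $\mathrm{hi}\le\varepsilon$. This holds even when all variables are binary, $P$ is strictly positive and compatible with $G$, and $\mathrm{lo}\le\varepsilon$.

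Since NP $\ne$ NEXP, neither problem is in NP. There is also a quantitative form. A *proof system* is any verifier that runs in time polynomial in the lengths of the instance and the proof.

**Corollary 3.** There is $c>0$ with the following property. In every sound proof system for incompatibility, for infinitely many $n$, some pair on $n$ binary variables with $\operatorname{dist}(P,G)\ge1-\varepsilon$ has no proof shorter than $2^{2^{cn}}$. The same bound holds for compatible pairs in every sound proof system for compatibility.

This applies to inflation, entropy inequalities, sums of squares, and any other efficiently checkable certificates. For proofs of compatibility, Section 2 gives a matching upper bound of $2^{2^{O(n)}}$.

**Theorem 4.** $\mathrm{Sat}^*_{\mathrm{DAG},\mathcal L_i}$ is NEXP-complete for each $i\in\{1,2,3\}$ and each $*\in\{\text{base},\text{lin},\text{poly},\text{base}\langle\Sigma\rangle,\text{lin}\langle\Sigma\rangle\}$.

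So the conjecture of [9] is false unless PSPACE = NEXP. The theorem also corrects the remark in [9, Appendix A] that fixing the graph does not change the complexity when $\Sigma$ is absent.

### 1.4 Outline

The main work is the hardness in Theorem 1. The reduction must print the whole table, so an instance of size $m$ can use only $O(\log m)$ observed bits. These few bits must force an exponentially large structure on the hidden variables. We proceed in three steps.

1. We show that NEXP has games with $O(\log m)$ independent random sources, in which each player sees all sources but one (Section 3). In contrast, games in which each player sees only its own independent source capture just AM [1].
2. We add $O(\log m)$ parties that certify that the hidden sources have high entropy (Section 4).
3. We compress everything to $O(\log m)$ observed bits whose distribution does not depend on the witness (Section 5).

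## 2. Tools, upper bounds, and Theorem 4

We use the following published results.

**(T1) Oracle-3SAT** [3]. The input is a Boolean formula $\varphi(w,t_1,t_2,t_3)$, where $w=(u_0,u_1,u_2,u_3)$ and the blocks $u_1,u_2,u_3$ each have $s$ variables. It is a *yes-instance* if some $g:\{0,1\}^s\to\{0,1\}$ makes $\varphi(w,g(u_1),g(u_2),g(u_3))$ true for all Boolean $w$. This problem is NEXP-complete.

**(T2) Real feasibility** [22]. An existential sentence over the reals with $k$ variables and $s$ polynomials of degree at most $d$, where $d\ge2$, is decidable in time $(sd)^{O(k)}$ times a polynomial in its length.

**(T3) PCPs of proximity** [5, 11]. For every $\delta>0$ there are $c>0$ and a polynomial-time algorithm that turns a circuit recognizing a set $\mathcal Z\subseteq\{0,1\}^N$ into a 3-CNF $\psi(z,\pi)$ with two properties. Every $z\in\mathcal Z$ extends to a satisfying assignment. If $(z,\pi)$ violates less than a $c$ fraction of the clauses, then $z$ is within relative Hamming distance $\delta$ of a member of $\mathcal Z$.

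**(T4) Codes and fields.** For an absolute constant $\gamma>0$, there are polynomial-time computable injective binary linear codes in which every nonzero codeword has relative weight in $[\gamma,1/2]$. (Pad a Justesen code [16] with zeros.) The field $\mathbb F_{2^\ell}$ can be constructed in deterministic time $\mathrm{poly}(\ell)$ [25].

The next lemma is the argument of Rosset, Gisin and Wolfe [23].

**Lemma 5.** Let $\Phi$ be a bounded measurable $\mathbb R^d$-valued function of finitely many independent variables. Their laws can be replaced by laws on at most $d+1$ points each without changing $\mathbb E\Phi$.

*Proof.* Integrate out all variables but the first, obtaining a function $g$. The mean of $g$ lies in the convex hull of its range. By Carathéodory's theorem, it is a convex combination of at most $d+1$ values of $g$. This gives the new law of the first variable. Repeat for the others. ∎

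**Upper bounds in Theorems 1 and 2.** Let the table have $N\ge2^n$ entries. Merge exogenous variables that are read by the same set of observed variables, leaving at most $2^n$. Apply Lemma 5 to the indicators of the $N$ outcomes and of the event that $Y=1$ under $do(X=1)$. Each exogenous variable then needs at most $N+2$ values.

Guess all mechanisms as tables, of total size $2^{\mathrm{poly}(N)}$. The remaining unknowns are the $O(N^2)$ exogenous probabilities. The required conditions are polynomial equations and inequalities of degree at most $N$ in these unknowns. By (T2) they can be decided in exponential time. (The same use of (T2) appears in [9].) This parametrization is compact, so the sharp bounds are attained. ∎

**Proof of Theorem 4.** The upper bound is the same algorithm with a different $\Phi$. Without $\Sigma$, use one indicator for each probability in the formula. For linear terms with $\Sigma$, use one coordinate for each side of each inequality, since such a term is the expectation of a sum of indicators. In both cases $\Phi$ has polynomially many coordinates. There is one exogenous variable per node, so there are polynomially many real unknowns.

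For hardness it suffices to treat base at layer 1. We encode dependency constraints as in [19]. Given $\varphi$, take a binary root for each variable of $w$. Add binary nodes $T_1,T_2,T_3$, where the parents of $T_j$ are the roots in $u_j$. Require $\mathbb P(W=0)=\mathbb P(W=1)$ for each root $W$. Require also that the event

$$\varphi(w,T_1,T_2,T_3)\ \wedge\ (u_1=u_2\Rightarrow T_1=T_2)\ \wedge\ (u_1=u_3\Rightarrow T_1=T_3)$$

has the same probability as a tautology.

An oracle $g$ gives a model with $T_j=g(u_j)$. Conversely, in any model the roots are independent and unbiased, so every $w$ has positive probability. We can therefore fix the exogenous variables of $T_1,T_2,T_3$ so that the event holds for all $w$. The three resulting functions coincide, and they form a satisfying oracle. ∎

## 3. A game with logarithmically many sources

Fix an Oracle-3SAT instance $\varphi$. Let $m\ge2$ bound its size and its number of variables. A random variable is *$\kappa$-spread* if each value has probability at most $2^{-\kappa}$.

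**Proposition 6.** From $\varphi$ one can compute $L=O(\log m)$ and $\kappa=\mathrm{poly}(m)$ with the following property. For every $\ell\ge\kappa$ one can construct, in time $\mathrm{poly}(m,\ell)$, a circuit $\mathrm{Win}$ that reads sources $\tau_1,\dots,\tau_L\in\{0,1\}^\ell$ and the messages of $L$ players. The message of player $t$ is an arbitrary function of all sources except $\tau_t$.

(a) For a yes-instance, the players can win for all values of the sources.

(b) For a no-instance and any independent $\kappa$-spread sources, they win with probability at most $1/4$.

The rest of this section proves the proposition.

### 3.1 Polynomial games

Identify $\{0,1\}^\ell$ with $\mathbb F=\mathbb F_{2^\ell}$. Let $\mathcal P_k$ be the space of polynomials over $\mathbb F$ in $k$ variables with degree at most $m$ in each variable. Put

$$b=m^2+1,\qquad \zeta=b^m2^{-\kappa}.$$

We will choose $\kappa$ so large that $\zeta<1$.

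For $j\le m$, a source $\tau$ defines a point $(\tau,\tau^b,\dots,\tau^{b^{j-1}})\in\mathbb F^j$. Substituting this point into a nonzero polynomial with individual degrees below $b$ gives a nonzero univariate polynomial of degree below $b^m$. Hence:

> (Z) A nonzero polynomial with individual degrees below $b$ vanishes at the point of a $\kappa$-spread source with probability at most $\zeta$.

A *polynomial game of arity $k$* has $L$ sources, a list of *oracles*, and a list of *queries*. Each oracle has a *view* $S\subsetneq[L]$. A strategy assigns to each oracle a polynomial in $\mathcal P_k$, as a function of the sources in its view. A query evaluates a specified oracle at a point computed from all the sources. The verifier decides from the sources and the query answers.

The *size* of the game is the number of oracles plus the number of queries. The game is *perfect* if some strategy always wins. Its *value* is the supremum of the winning probability over all strategies and all independent $\kappa$-spread sources. We may increase the arity by appending zeros to the query points. This changes neither the value nor whether the game is perfect.

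**The initial game.** Let $k=|w|\le m$. Arithmetize $\neg\varphi$, using $1+x$ for negation and multiplication for conjunction. This gives a polynomial $\bar\varphi$ of total degree at most $m$.

There is one source, which defines a point $w=(u_0,u_1,u_2,u_3)\in\mathbb F^k$. The oracles are $f,h_1,\dots,h_k,h'_1,\dots,h'_k$, all with empty view. Padding the arguments of $f$ with zeros, the verifier checks

$$\bar\varphi\big(w,f(u_1),f(u_2),f(u_3)\big)=\sum_i(w_i^2+w_i)\,h_i(w),$$

$$f(u_1)^2+f(u_1)=\sum_i(w_i^2+w_i)\,h'_i(w).$$

For a yes-instance, let $f$ be the multilinear extension of $g$. Both left sides lie in $\mathcal P_k$ and vanish on $\{0,1\}^k$. Divide each successively by the polynomials $w_i^2+w_i$. The quotients lie in $\mathcal P_k$. The remainder is multilinear and vanishes on the cube, so it is zero. Thus the game is perfect.

For a no-instance, at least one equation fails as a polynomial identity, since otherwise $f$ would restrict to a satisfying Boolean oracle. All individual degrees are at most $m^2$. By (Z), the value is at most $\zeta$.

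### 3.2 Gluing slices

The next lemma is a form of the three-way tensor test [6]. Its proof uses the near-transitivity idea of Raz and Safra [21].

**Lemma 7.** Let $x,y,z\in\mathbb F^j$ be the points of three independent $\kappa$-spread sources, with $j\le m$. Let $A_x,B_y,C_z\in\mathcal P_{2j}$ be arbitrary families of polynomials. There are polynomials $f_z\in\mathcal P_{3j}$ such that

$$\Pr\big[A_x(y,z)=B_y(x,z)=C_z(x,y)\ \text{ and }\ B_y\ne f_z(\cdot,y,\cdot)\big]\le5b^m\sqrt\zeta .$$

*Proof.* Define

$$X_z=\{x:A_x(\cdot,z)=C_z(x,\cdot)\},\qquad Y_z=\{y:B_y(\cdot,z)=C_z(\cdot,y)\},$$

where the equalities are between polynomials. By (Z), the probability that the three values agree while $x\notin X_z$ or $y\notin Y_z$ is at most $2\zeta$.

Say that $x$ and $y$ *conflict* if $A_x(y,\cdot)\ne B_y(x,\cdot)$. If $x\in X_z$ and $y\in Y_z$, these two polynomials agree at $z$. So (Z) gives

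$$\Pr[x\in X_z,\ y\in Y_z,\ x\text{ and }y\text{ conflict}]\le\zeta.$$

Let $X'_z$ consist of those $x\in X_z$ for which

$$\Pr_y[y\in Y_z\text{ and }y\text{ conflicts with }x]\le\sqrt\zeta.$$

By Markov's inequality, $\Pr[x\in X_z\setminus X'_z]\le\sqrt\zeta$.

Call $z$ *small* if $\Pr_x[x\in X'_z]\le\zeta$, and put $f_z=0$ for such $z$. The probability that $z$ is small and $x\in X'_z$ is at most $\zeta$.

Now suppose $z$ is not small. By (Z), no nonzero member of $\mathcal P_j$ vanishes on all of $X'_z$. So the evaluations at points of $X'_z$ span the dual of $\mathcal P_j$. Choose points $x_1,\dots,x_R\in X'_z$ whose evaluations form a basis, where $R=\dim\mathcal P_j\le b^m$. Let $\lambda_1,\dots,\lambda_R\in\mathcal P_j$ be the dual basis, and set

$$f_z(X,Y,Z)=\sum_i\lambda_i(X)\,A_{x_i}(Y,Z).$$

If $y$ conflicts with none of the $x_i$, then

$$B_y(X,Z)=\sum_i\lambda_i(X)B_y(x_i,Z)=f_z(X,y,Z).$$

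The probability that $y\in Y_z$ and $y$ conflicts with some $x_i$ is at most $R\sqrt\zeta$.

The exceptional events have total probability at most $3\zeta+(R+1)\sqrt\zeta\le5b^m\sqrt\zeta$. ∎

### 3.3 Reducing the arity

**Lemma 8.** A game of arity $3j$ and size $N$, with $j\le m$, can be turned into a game of arity $2j$ and size at most $6N$ with three more sources. Perfect games stay perfect, and the value increases by at most $5Nb^m\sqrt\zeta$.

*Proof.* The new sources define points $x,y,z\in\mathbb F^j$. Replace each oracle with view $S$ by three oracles $A,B,C$. Their views are $S$ together with the source of $x$, $y$, $z$ respectively. The verifier checks

$$A(y,z)=B(x,z)=C(x,y).\tag{1}$$

For each old query to this oracle, at a point $(a_1,a_2,a_3)$, add an oracle $H$. Its view contains all old sources and no new source. The verifier checks

$$H(y,x)=B(a_1,x)\tag{2}$$

and uses $H(a_2,a_3)$ as the answer to the old query. It accepts if all checks pass and the old verifier accepts. The new size is at most $6N$.

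Given a perfect old strategy that assigns $f$ to the oracle, use

$$A=f(x,\cdot,\cdot),\quad B=f(\cdot,y,\cdot),\quad C=f(\cdot,\cdot,z),\quad H=f(a_1,\cdot,\cdot).$$

This strategy always wins.

For soundness, fix any new strategy and source distributions. For each old oracle and each value of the sources $\tau_S$ in its view, Lemma 7 gives polynomials $f_z$. These depend only on $\tau_S$ and $z$. The probability that (1) passes while $B\ne f_z(\cdot,y,\cdot)$ is at most $5b^m\sqrt\zeta$.

For each old query, the polynomial $H-f_z(a_1,\cdot,\cdot)$ is determined by the old sources and $z$. If it is nonzero, it vanishes at $(y,x)$ with probability at most $2\zeta$, by two applications of (Z).

Outside these exceptional events, checks (1) and (2) force $H=f_z(a_1,\cdot,\cdot)$ for every query. Acceptance then means that the old verifier accepts the polynomials $f_z$. For each fixed $z$, these polynomials form a legal old strategy. Since $z$ is independent of the old sources, this event has probability at most the old value. ∎

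Each round replaces the arity $k$ by $k'=2\lceil k/3\rceil$, and $k'-4\le\frac23(k-4)$. After $d=O(\log m)$ rounds the arity is at most 4. The game then has $L=1+3d$ sources and size $N=\mathrm{poly}(m)$, and its verifier runs in time $\mathrm{poly}(m,\ell)$.

For a no-instance, its value is at most $\zeta+5dNb^m\sqrt\zeta$. The numbers $d,L,N$ do not depend on $\kappa$ or $\ell$, and $2^L=\mathrm{poly}(m)$. We can therefore choose $\kappa=\mathrm{poly}(m)$ so that the value is at most $4^{-2^L}$.

### 3.4 From oracles to players

Player $t$ sends the coefficient list of every oracle whose view omits $t$. Each list has at most $(m+1)^4$ entries, and each oracle is sent by at least one player. The circuit $\mathrm{Win}$ checks that all copies of each oracle agree and then runs the verifier. Part (a) of Proposition 6 follows.

For (b), suppose the players win with probability $\eta$. Take an independent copy $\tau'$ of the source vector $\tau$. A *hybrid* takes each coordinate from either $\tau$ or $\tau'$. Applying Cauchy–Schwarz once for each coordinate gives

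$$\Pr[\text{the players win on all }2^L\text{ hybrids}]\ge\eta^{2^L}.$$

Fix a $\tau'$ for which this bound holds over the choice of $\tau$. Define a strategy in the polynomial game: an oracle with view $S$ is the polynomial that the first player outside $S$ sends for it at the hybrid $(\tau_S,\tau'_{[L]\setminus S})$.

Suppose the players win on all hybrids. Move from this hybrid to $\tau$ by changing one coordinate $t\notin S$ at a time. At each step, player $t$'s copy is unchanged, and all copies agree before and after the step. So the polynomial we defined equals the one sent at $\tau$, and our strategy wins. Thus $\eta^{2^L}\le4^{-2^L}$, and $\eta\le1/4$. This proves Proposition 6. ∎

## 4. Certifying the hidden randomness

A causal model chooses its own exogenous distributions, and it might make the sources constant. We now prevent this.

Let $\Gamma$ be a graph whose vertices are called *parties*. A *local strategy* consists of finitely many independent finite random variables, called *seeds*, and one message for each party. Each seed is visible to a clique of $\Gamma$. Each message is a function of the seeds visible to its party.

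Put $\ell=8(\kappa+L+4)$ and $h=8\lceil\log_2\ell\rceil$. Choose words $c(1),\dots,c(\ell)\in\{0,1\}^h$ with pairwise distances at least $h/4$. A greedy search finds them in polynomial time, because a ball of radius $h/4$ contains at most a fraction $e^{-h/8}<1/\ell$ of all words.

There are $q=2L+2h=O(\log m)$ parties:

- **Dealer $t$**, for $t\in[L]$, sends $\tau_t\in\{0,1\}^\ell$. These strings are the rows of an $L\times\ell$ matrix $\tau$. Write $\tau^{(i)}$ for its $i$th column.
- **Player $t$**, for $t\in[L]$, sends a message for the game of Proposition 6.
- **Auditor $(v,a)$**, for $v\in[h]$ and $a\in\{0,1\}$, sends a claimed value of every column $i$ with $c(i)_v=a$.

The graph $\Gamma$ contains every edge except those between:

- two dealers;
- dealer $t$ and player $t$;
- auditors $(v,0)$ and $(v,1)$.

The messages are *valid* if $\mathrm{Win}$ accepts and all the auditors' claims are correct. For a local strategy, put

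$$\alpha=\Pr[\text{the messages are invalid}],\qquad \beta=\frac1\ell\sum_{i=1}^\ell d_{TV}\big(\tau^{(i)},\text{uniform}\big).$$

**Proposition 9.** For a yes-instance, some local strategy has $\alpha=\beta=0$. For a no-instance, every local strategy has $\max(\alpha,\beta)>1/200$.

*Proof.* For a yes-instance, let the entries of $\tau$ be independent fair bits. Show entry $(t,i)$ to dealer $t$, to all players other than $t$, and to the auditors $(v,c(i)_v)$. These parties form a clique. Everyone can then send the required message.

Now consider a no-instance, and suppose that $\alpha,\beta\le1/200$.

*Step 1: each column depends mostly on its own seeds.* For each seed, choose a word $u\in\{0,1\}^h$ such that every auditor who sees the seed has the form $(v,u_v)$. This is possible because the seed is visible to a clique. Put the seed in the cell $J_i$ for which $c(i)$ is nearest to $u$, breaking ties arbitrarily.

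The word of a seed outside $J_i$ has distance at least $h/8$ from $c(i)$. Such a seed is therefore invisible to at least $h/8$ of the $h$ auditors of column $i$.

Fix $i$, and let $F\in\mathbb R^{2^L}$ be the unit vector indexed by $\tau^{(i)}$. Use the orthogonal Efron–Stein decomposition $F=\sum_SF_S$ over sets of seeds [14]. For every set $T$ of seeds,

$$\operatorname{err}(T):=\mathbb E\big\|F-\mathbb E[F\mid T]\big\|^2=\sum_{S\not\subseteq T}\mathbb E\|F_S\|^2 .$$

Let $T_v$ be the set of seeds visible to auditor $(v,c(i)_v)$. This auditor's claim about column $i$ is wrong with probability at most $\alpha$. Conditional expectation minimizes squared error, so $\operatorname{err}(T_v)\le2\alpha$.

Every $S\not\subseteq J_i$ satisfies $S\not\subseteq T_v$ for at least $h/8$ values of $v$. Therefore

$$\operatorname{err}(J_i)\le\frac8h\sum_v\operatorname{err}(T_v)\le16\alpha .$$

*Step 2: couple $\tau$ with a uniform matrix.* For each $i$, use fresh randomness to draw a column from the conditional law of $\tau^{(i)}$ given $J_i$. It differs from $\tau^{(i)}$ with probability

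$$1-\mathbb E\big\|\mathbb E[F\mid J_i]\big\|^2=\operatorname{err}(J_i).$$

The new columns have the same marginal laws as the old ones. They are independent, because the cells are disjoint. Couple each of them optimally with a uniform column, again using fresh randomness.

The result is a uniformly random matrix $\tilde\tau$. The expected fraction of columns in which it differs from $\tau$ is at most $16\alpha+\beta$. By Markov's inequality, more than $\ell/4$ columns differ with probability at most $4(16\alpha+\beta)\le0.34$.

*Step 3: the rows are usually spread.* Call a value of $\tau_t$ *heavy* if its probability exceeds $2^{-\kappa-1}$. Each row has at most $2^{\kappa+1}$ heavy values. By Hoeffding's inequality, a uniform row is within distance $\ell/4$ of a given string with probability at most $e^{-\ell/8}$. Hence

$$p:=\Pr[\text{some row is heavy}]\le0.34+L\,2^{\kappa+1}e^{-\ell/8}\le0.34+\tfrac18<\tfrac12 .$$

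*Step 4: apply the game.* Let $\Omega_t$ be the block of seeds visible to dealer $t$. The blocks are disjoint, and player $t$ sees nothing in $\Omega_t$.

Condition on the event that no row is heavy. This conditions each block separately, so the blocks and the remaining seeds stay independent. Each row is now $\kappa$-spread.

Write $\Omega_t$ as a function of $\tau_t$ and an independent auxiliary variable. To do so, sample in advance one conditional value of $\Omega_t$ for each possible row. Fix these auxiliary variables and all seeds outside the blocks. Player $t$'s message is then a function of the rows other than $t$.

By Proposition 6, the conditional probability that $\mathrm{Win}$ accepts is at most $1/4$. Thus $1-\alpha\le p+(1-p)/4\le5/8$, a contradiction. ∎

## 5. Compressing the messages into a table

**Proposition 10.** There is an absolute constant $\delta_0>0$ with the following property. From $\varphi$ one can compute in polynomial time a diagram $G_0$ on $O(\log m)$ binary variables and a table $P_0$. For a yes-instance, $P_0$ is compatible with $G_0$. For a no-instance, $\operatorname{dist}(P_0,G_0)\ge\delta_0$.

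Each party will reveal one masked bit of an encoding of its message. Two further nodes will prove that the messages are valid. They use randomly permuted colours, as in zero-knowledge proofs [15, 13], so that the table does not depend on the witness.

### 5.1 The construction

**Encoding.** Pad all messages $s_1,\dots,s_q$ to a common polynomial length, and let $\mathrm{Enc}$ be the code of (T4). For a message $s$ and a mask bit $\mu$, consider the word $\mathrm{Enc}(s)+\mu\mathbf 1$. Distinct pairs $(s,\mu)$ give words at relative distance at least $\gamma$.

Let $\xi=(s_j,\mu_j)_{j\le q}$ and $r=q+L$. For a code position $\sigma$, a column index $i$ and a vector $\rho\in\{0,1\}^r$, define over $\mathbb F_2$

$$o_\xi(\sigma,i)=\Big(\big(\mathrm{Enc}(s_j)_\sigma+\mu_j\big)_{j\le q},\ \tau^{(i)}\Big)\in\{0,1\}^r,\qquad z_\xi(\sigma,i,\rho)=\rho\cdot o_\xi(\sigma,i).$$

Here $\tau$ is read from the dealers' messages. Since $r=O(\log m)$, the string $z_\xi$ has polynomial length. The map $\xi\mapsto z_\xi$ is linear and injective. We can therefore construct a polynomial-size circuit for the set

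$$\mathcal Z=\{z_\xi:\text{the messages in }\xi\text{ are valid}\}.$$

Put $\lambda=\min(\gamma/3,1/400)$. Apply (T3) with $\delta=\lambda/4$, obtaining a 3-CNF $\psi$ and a constant $c$.

**Colouring.** Apply the textbook reduction from 3SAT to 3-colouring to $\psi$. The graph has a vertex $\top$ and a vertex for every variable. Interpret a variable as true when it has the colour of $\top$. We use two properties of this reduction.

- Every satisfying assignment arises from a proper 3-colouring.
- Every clause has a gadget of at most $\Delta=O(1)$ edges, including the palette triangle and the triangles of its variables. A colouring that is proper on the gadget satisfies the clause.

**Questions.** Independently choose uniform $\sigma,i,\rho$ and a uniform test number in $\{1,2,3,4\}$. Also choose a uniform clause and a uniform edge $(g,g')$ of its gadget. Define vertices $g_1,g_2$ by the table below. The *question* $Q$ lists the test number and $\sigma,i,\rho,g_1,g_2$, using $O(\log m)$ bits.

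The *answer* consists of a vector $O=(E_1,\dots,E_q,D_1,\dots,D_L)\in\{0,1\}^r$ and two colours $K_1,K_2$, each written with two bits. Every test requires both colours to be among the three legal ones.

| Test | $(g_1,g_2)$ | Further requirement |
|---|---|---|
| 1 | $(g,g')$ | $K_1\ne K_2$ |
| 2 | $(g',g')$ | $K_1=K_2$ |
| 3 | (vertex of $z(\sigma,i,\rho)$, $\top$) | $K_1=K_2$ if and only if $\rho\cdot O=1$ |
| 4 | $(\top,\top)$ | $K_1=K_2$ |

**The table $P_0$.** Draw $Q$ as above. Draw $O$ uniformly and independently of $Q$. Then draw $(K_1,K_2)$ uniformly among the pairs that pass the test.

**The diagram $G_0$.** The variables are the bits of the question and the answer.

- The question bits form a complete DAG and have no bidirected edges.
- The parents of $E_j$ are the bits of $\sigma$. The parents of $D_t$ are the bits of $i$.
- The parents of the bits of $K_1$ and $K_2$ are the bits of $g_1$ and $g_2$ respectively.
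- There is an edge $E_j\leftrightarrow E_{j'}$ exactly when $jj'$ is an edge of $\Gamma$.
- Each $D_t$ and each colour bit has bidirected edges to all other answer bits.

There are $O(\log m)$ variables, so the full table can be computed in polynomial time.

### 5.2 Completeness

Take the local strategy of Proposition 9. As exogenous variables, use its seeds, independent fair masks $\mu_j$, and a uniform permutation of the three colours. The question bits are sampled with private randomness.

Node $E_j$ reads $\mu_j$ and the seeds of party $j$, and outputs $\mathrm{Enc}(s_j)_\sigma+\mu_j$. The nodes $D_t$ read the seeds and output $\tau^{(i)}$. Thus $O=o_\xi(\sigma,i)$, which is uniform given $Q$.

The colour nodes read all seeds, all masks and the permutation. By a fixed rule they extend $z_\xi$ to a satisfying assignment and then to a proper colouring. They output the permuted colours of $g_1$ and $g_2$.

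Every test passes. Given $Q$ and $\xi$, the permutation makes $(K_1,K_2)$ uniform among equal pairs or uniform among distinct pairs, whichever the test requires. The law is therefore exactly $P_0$. Each exogenous variable is read by a bidirected clique, so this is a model of $G_0$.

### 5.3 Soundness

Fix a rational constant $\theta>0$ with $\theta\le\lambda/16$ and $4\theta\Delta<c$. Put $\delta_0=\theta/1600$.

Suppose a model of $G_0$ has law within $\delta_0$ of $P_0$. By Lemma 5 we may assume that its exogenous variables are finite. Let $\omega$ list those that are read by answer bits. The question bits have no bidirected edges, so $Q$ is independent of $\omega$.

Replace the law of $Q$ by its law under $P_0$. The joint law is now within $2\delta_0$ of $P_0$. In particular, the test fails with probability at most $2\delta_0$.

**Decoding.** For fixed $\omega$, the mechanism of $E_j$ defines a word indexed by $\sigma$. Decode it to a nearest word $\mathrm{Enc}(s_j)+\mu_j\mathbf 1$, breaking ties by a fixed rule. The decoded message $s_j$ depends only on the exogenous variables that $E_j$ reads. So the decoded messages form a local strategy for $\Gamma$. We bound its parameters $\alpha$ and $\beta$.

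Call $\omega$ *good* if the test fails with probability at most $\theta$ given $\omega$. By Markov's inequality, $\Pr[\omega\text{ is not good}]\le2\delta_0/\theta=1/800$.

Fix a good $\omega$. The failure probabilities of the four tests sum to at most $4\theta<1$. The mechanisms define functions $\chi_1(g_1)=K_1$, $\chi_2(g_2)=K_2$ and $O(\sigma,i)$.

By tests 1 and 2, the random edge is properly coloured by $\chi_1$, with legal colours, except with probability $4\theta$. The assignment defined by $\chi_1$ therefore violates at most a fraction $4\theta\Delta<c$ of the clauses. By (T3), its $z$-part is within $\delta$ of $z_\xi$ for some $\xi$ with valid messages.

The outcome of test 4 is determined by $\omega$, so that test passes and $\chi_1(\top)=\chi_2(\top)$. Test 3 then gives

$$\Pr_{\sigma,i,\rho}\big[\rho\cdot O(\sigma,i)\ne\rho\cdot o_\xi(\sigma,i)\big]\le\delta+4\theta .$$

Distinct vectors have different inner products with half of all $\rho$. Hence

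$$\Pr_{\sigma,i}\big[O(\sigma,i)\ne o_\xi(\sigma,i)\big]\le2\delta+8\theta\le\lambda .$$

Since $\lambda\le\gamma/3$, every party decodes to its message in $\xi$. So the decoded messages are valid. Moreover, $D=(D_1,\dots,D_L)$ equals the decoded column $\tau^{(i)}$ for all but a $\lambda$ fraction of the indices $i$.

It follows that $\alpha\le1/800$. The index $i$ is uniform and independent of $\omega$, so $\beta$ is the distance of $(i,\tau^{(i)})$ from uniform. The pair $(i,D)$ is within $2\delta_0$ of uniform. Therefore

$$\beta\le2\delta_0+\frac1{800}+\lambda\le\frac1{200}.$$

By Proposition 9, $\varphi$ is a yes-instance. This proves Proposition 10. ∎

## 6. Proof of Theorem 1

It remains to make the table positive and to enlarge the gap.

**Positivity.** Write $A$ for the answer string and $a$ for its length. Put $\eta=\delta_0/(4(a+2))$. Form $G_1$ by adding one bit $F$. Its parents are the question bits, and it has a directed and a bidirected edge to every answer bit.

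Define $P_1$ as follows. With probability $1-\eta$, draw $Q$ as in $P_0$. Otherwise draw it uniformly among all bit strings of its length. Then:

- If $P_0(Q)>0$, with probability $1-\eta$ set $F=0$, draw $A$ from $P_0(\cdot\mid Q)$, and flip each answer bit independently with probability $\eta$.
- If $P_0(Q)=0$, give each outcome $(F=0,A=u)$ conditional probability $\eta^a$.
- In both cases, with the remaining probability set $F=1$ and draw $A$ uniformly.

The table $P_1$ is strictly positive. It is within $(a+2)\eta=\delta_0/4$ of $P_0$ extended by $F=0$.

Suppose $P_0$ has a model. Add the bit flips to its answer mechanisms, and call the resulting answer $A^*$. Let $p(u\mid Q)$ be the probability that $A^*=u$ when the mechanisms are given the string $Q$. Then $p(u\mid Q)\ge\eta^a$ for all $u$ and $Q$.

The node $F$ may read every exogenous variable of the answer bits, so it can compute $A^*$. If $P_0(Q)>0$, it outputs 0 with probability $1-\eta$. Otherwise it outputs 0 with probability $\eta^a/p(A^*\mid Q)$. The answer is $A^*$ when $F=0$, and consists of fresh fair bits when $F=1$. This model of $G_1$ has law $P_1$.

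Conversely, take a model of $G_1$ at distance $d$ from $P_1$. In it, $\Pr[F=1]\le d+\delta_0/4$. Fix the input $F=0$ in all answer mechanisms and delete $F$. This gives a model of $G_0$ within $2(d+\delta_0/4)$ of $P_0$. For a no-instance, we conclude that $d\ge\delta_0/4$.

**Amplification.** Let $G$ consist of $k$ disjoint copies of $G_1$, and let $P=P_1^{\otimes k}$. Positivity and compatibility are preserved. Every law compatible with $G$ is a product of laws compatible with $G_1$.

The affinity $\operatorname{aff}(P,P')=\sum_v\sqrt{P(v)P'(v)}$ is multiplicative over products and satisfies

$$1-d_{TV}\le\operatorname{aff}\le\sqrt{1-d_{TV}^2}.$$

So for a no-instance,

$$\operatorname{dist}(P,G)\ge1-(1-\delta_0^2/16)^{k/2}.$$

A constant $k$ makes this at least $1-\varepsilon$. There are still $O(\log m)$ variables, so the table has polynomial size. ∎

## 7. Proof of Theorem 2

Take a pair $(G,P)$ from Theorem 1 with parameter $\varepsilon/2$. Let $V$ be its vector of $n$ variables. By taking enough copies in the amplification, we may assume $2^{-n}\le\varepsilon/2$. Put

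$$\eta=\frac{\varepsilon}{2n+2},\qquad p=\min_vP(v)\in(0,2^{-n}],\qquad \theta=\eta p^2 .$$

**The diagram $G'$.** Add bits $X,Y$ and $n$-bit strings $Z,W$. Add all directed edges from $(X,Z)$ to $W$, from $(X,W)$ to $V$, and from $(Z,V)$ to $Y$. Join $X$ and the bits of $Z$ by bidirected edges to each other and to all of $V$. The bits of $W$ and $Y$ have no bidirected edges.

**The table $P'$.** Let $\nu$ be the law of independent Bernoulli($\eta$) bits, and let $[v=z]$ be the indicator of equality. Listing the variables in the order $X,Z,W,V,Y$, set

$$P'(1,z,w,v,y)=\theta\,\nu(w)\,\nu\big(y\oplus[v=z]\big),$$

$$P'(0,z,w,v,y)=\big(P(z)-2^n\theta\big)\,\nu(w\oplus z)\,\nu(v\oplus w)\,\nu\big(y\oplus[v=z]\big).$$

Since $2^n\theta\le\eta p<p$, this is a strictly positive distribution. It has $3n+2$ variables, so its table has polynomial size.

**Models of $P'$.** Take any model of $G$, with output $V^*$. Take any coupling $\pi$ of $V^*$ with a variable $Z\sim P$ such that $\pi(v,z)\ge\theta$ for all $v,z$.

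The nodes $X$ and $Z$ may read all exogenous variables of this model and share further randomness. They can therefore compute $V^*$, realize the coupling, and set $X=1$ with probability $\theta/\pi(V^*,Z)$. Define the other mechanisms as follows, where all noise is fresh, private and distributed as $\nu$:

- $W=(1-X)Z\oplus\text{noise}$.
- If $X=0$, then $V=W\oplus\text{noise}$. If $X=1$, then $V$ runs the model of $G$, so that $V=V^*$.
- $Y=[V=Z]\oplus\text{noise}$.

We have $\Pr[X=1,V^*=v,Z=z]=\theta$ for all $v,z$. So the observed law is $P'$, whichever model and coupling were chosen. Under $do(X=1)$, the probability that $Y=1$ is within $\eta$ of $\Pr[V^*=Z]$.

We can always take $V^*$ uniform and independent of $Z$, since then $\pi\ge2^{-n}p\ge\theta$. Hence $P'$ is always compatible with $G'$, and $\mathrm{lo}\le2^{-n}+\eta\le\varepsilon$.

**If $P$ is compatible with $G$,** take $V^*\sim P$. Let $Z=V^*$ with probability $1-\eta$, and otherwise let $Z$ be an independent sample from $P$. Then $\pi\ge\eta p^2=\theta$. Hence $\mathrm{hi}\ge1-2\eta\ge1-\varepsilon$.

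**If $\operatorname{dist}(P,G)\ge1-\varepsilon/2$,** consider any model of $G'$ with law $P'$. The bits of $W$ and $Y$ read only private exogenous variables. Since $P'$ is positive, the table determines their response distributions for all values of their parents. Consequently, under $do(X=1)$,

$$\Pr[W\ne0]\le n\eta,\qquad \Pr\big[Y\ne[V=Z]\big]=\eta.$$

The variable $Z$ is unaffected by the intervention and has law $P$.

Let $V^\circ$ be the value of $V$ when its mechanisms receive $X=1$ and $W=0$. With these inputs fixed, the mechanisms form a model of $G$. The coupling inequality gives $\Pr[V^\circ=Z]\le1-\operatorname{dist}(P,G)\le\varepsilon/2$. Therefore

$$\Pr[Y=1\mid do(X=1)]\le\frac\varepsilon2+(n+1)\eta=\varepsilon .$$

So $\mathrm{hi}\le\varepsilon$. ∎

## 8. Proof of Corollary 3

Some language in NEXP is not in $\mathrm{NTIME}(2^N)$, by the nondeterministic time hierarchy [24]. Some language in NEXP has its complement outside $\mathrm{NTIME}(2^N)$. For the latter, take the padded descriptions $x$ of nondeterministic machines that accept $x$ within $4^{|x|}$ steps, and diagonalize.

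Theorem 1 reduces both languages to the gap problem. The reductions print the table, so for some constant $K$ they map inputs of length $N\ge2$ to pairs with $n\le K\log_2N$ variables. Put $c=1/(2K)$.

Suppose proofs of length at most $2^{2^{cn}}$ exist for all relevant pairs with $n\ge n_0$. Add $n_0$ isolated fair bits to each output of the reduction; this preserves both cases of the gap problem. Guessing and checking a proof then takes time $2^{O(\sqrt N)}$. For proofs of compatibility, this contradicts the choice of the first language. For proofs of incompatibility, it contradicts the choice of the second. ∎

## 9. Scope

The theorems also hold when the hidden common causes are listed explicitly. The upper bound is unchanged, and the reduction can list all bidirected cliques, of which there are at most $2^n$.

The hardness proof uses dense diagrams and hidden causes with many children. It does not cover the reading in which each hidden cause has only two children, or the noise-expansion reading of [28]. Those cases remain to be classified, as does the case of diagrams without directed edges.
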